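\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title[Complete families of minimal manifolds]
{On periods and monodromy of complete families of minimal manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth families, over complete bases, of projective manifolds
with semi-ample canonical bundle. If the fibers have no cohomology of
odd degree, then, whatever their dimension, a non-isotrivial family has
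non-constant periods, and the degree of its Griffiths line bundle has an
explicit positive lower bound. As a consequence, the topological
hyperbolicity conjecture of L\"u, Sun, and Zuo holds for complete
subvarieties of the moduli of such manifolds. We prove the same for two
classes of manifolds that do have odd cohomology. No Torelli property
is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the variation of Hodge structure in
complete families of complex projective manifolds. By a {\it family} we
mean a smooth projective morphism $f:X\to U$ onto a connected
quasi-projective variety, with connected fibers of dimension $n\geq 1$
and with a chosen relatively ample line bundle. A family is {\it
complete} if $U$ is projective, and a manifold is called {\it minimal}
if its canonical bundle is semi-ample. Polarized minimal manifolds, the
polarization being taken up to numerical equivalence, have a coarse
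moduli space $P_h$ (see \cite{Vi}). A family of them is {\it
isotrivial} if the classifying map $U\to P_h$ is constant.

For curves, the Torelli theorem implies that every non-isotrivial family
has non-constant periods. Starting from dimension two this is false: for
instance, the Godeaux and Campedelli surfaces have moduli but no periods.
Nevertheless, many properties of the bases of variations of Hodge
structure are known to hold for the bases of families of minimal
manifolds, and L\"u, Sun, and Zuo conjectured that the same happens with
the size of the fundamental group (see \cite{LSZ} and \cite{Zuo},
Section 8). According to their {\it topological hyperbolicity
conjecture}, if $U\to P_h$ is quasi-finite, then for each subvariety
$Z\subset U$ of positive dimension the image of the fundamental group of
$Z$ in $\pi_1(U)$ has exponential growth. The evidence given in
\cite{LSZ} consists of the moduli spaces where a Torelli theorem holds
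and of a weak form of the conjecture for properly elliptic surfaces
without multiple fibers. We treat here the complete subvarieties $Z$,
for several classes of fibers of arbitrary dimension.

Our results are of three kinds.

First, we prove a positivity property of the relative Euler class. If
$f:X\to C$ is a family over a complete curve, $F$ is a fiber, and $L$ is
an ample class on $X$, then $L\cdot c_n(T_{X/C})$ is an alternating sum
of positive numbers, one for each non-zero primitive cohomology group of
$F$ (see Proposition \ref{euler}). In particular, if the odd Betti
numbers of $F$ vanish, then
$L\cdot c_n(T_{X/C})\geq L^{n+1}/(L^n\cdot F)$.

Second, we show that a complete non-isotrivial family of minimal
manifolds without odd cohomology has non-constant periods. More
precisely, we bound from below the degree of its Griffiths line bundle
$\lambda$; for fibers of general type the bound reads
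$$K_{X/C}^{n+1}\leq 12\,K_F^n\,\deg\lambda$$
(see Theorem \ref{even}). It follows that $\lambda$ is ample on complete
subvarieties of the moduli, and that minimal manifolds all of whose
cohomology is of type $(p,p)$ form no complete non-isotrivial families
(see Corollaries \ref{ample} and \ref{tate}). The monodromy is infinite
also for canonically polarized fibers whose cohomology with coefficients
in a suitable local system has one parity, and for odd-dimensional
fibers with $p_g>(n+1)/2$ and the even Betti numbers of projective
space (see Theorems \ref{twisted} and \ref{odd}).

Third, we deduce the conjecture for the complete subvarieties in all
these cases: the image of the fundamental group contains a non-abelian
free group (see Theorem \ref{main} and Corollary \ref{alb}). We do not
prove the conjecture in full. Our method says nothing about subvarieties
containing no complete curve, and it needs some restriction on the
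cohomology of the fibers. The statement on periods is in fact false
without either restriction (see Remark \ref{sharp}).

One ingredient of the proofs is the relative form of an identity of
Libgober and Wood \cite{LW}, which is familiar from the study of
Calabi--Yau families (see \cite{BCOV}, \cite{FL}). The closest earlier
result known to us concerns Enriques surfaces. Their moduli space is
quasi-affine by a theorem of Borcherds \cite{Bo}, and Pappas \cite{Pa}
derived this from the Grothendieck--Riemann--Roch formula. In those
situations $K_{X/C}$ is numerically a multiple of a fiber, so that
$K_{X/C}\cdot c_n(T_{X/C})$ is controlled by the Euler number of the
fiber. What is new here is the control of this intersection number in
positive Kodaira dimension, by means of the Hodge--Riemann relations on
the total space.

\section{The relative Euler class and the Hodge--Riemann relations}

Let $\cW$ be a polarized complex variation of Hodge structure on a
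projective manifold $Y$ of dimension $m$, and let $L$ be an ample
class. Recall that, by a theorem of Deligne (see \cite{Zu}, Section 2),
the groups $H^d(Y,\cW)$ have Hodge decompositions, compatible with
restrictions and products, and satisfy the hard Lefschetz theorem and
the Hodge--Riemann relations. The latter say that if $d\leq m$ and
$x\in H^d(Y,\cW)$ is a non-zero class of pure type with $L^{m-d+1}x=0$,
then
\begin{equation}\label{HR}
\varepsilon\int_Y L^{m-d}\langle x,x\rangle>0 .
\end{equation}
Here $\langle\ ,\ \rangle$ is the sesquilinear pairing given by the cup
product and the polarization of $\cW$, and $\varepsilon$ is a fourth
root of unity which depends on $d$ and on the type of $x$, but not on
$m$. All the variations used below are direct summands of tensor
products of geometric ones and their duals. In particular, the
underlying local systems are semisimple (\cite{D2}, 4.2.6).

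In this section $f:X\to C$ is a family over a smooth projective curve;
its fibers need not be minimal. We denote by $F$ a fiber, by
$\varphi\in H^2(X,\mathbb Q)$ its class, and by $c_n$ the class
$c_n(T_{X/C})$. We fix an ample class $L\in H^2(X,\mathbb Q)$ and a
complex local system $\cL$ of rank $r$ on $X$ with finite monodromy,
equipped with a flat Hermitian metric. Put $\cH^j=R^jf_*\cL$, and for
$0\leq d\leq n$ let $\cP^d\subset\cH^d$ be the kernel of $L^{n-d+1}$.

\begin{prop}\label{euler}
There are real numbers $\tau_0,\dots,\tau_n$ such that
\begin{equation}\label{alt}
r\,(L\cdot c_n)=\sum_{d=0}^n(-1)^d\tau_d ,
\end{equation}
where $\tau_d>0$ if $\cP^d\neq 0$ and $\tau_d=0$ if $\cP^d=0$. If
$\cL=\mathbb C$, then $\tau_0=L^{n+1}/(L^n\cdot F)$.
\end{prop}

To define $\tau_d$, fix $d$ and put
$$k=n-d+1,\qquad \cW=\cL\otimes f^*(\cP^d)^\vee,\qquad
\cG^j=R^jf_*\cW=\cH^j\otimes(\cP^d)^\vee .$$
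The Leray spectral sequence of $\cW$ degenerates \cite{D1}. Hence
$A^j=H^j(X,\cW)$ has a filtration $A^j\supset A^j_1\supset A^j_2$,
compatible with multiplication by $L$, such that
$$A^j/A_1^j=H^0(C,\cG^j),\qquad A_1^j/A_2^j=H^1(C,\cG^{j-1}),\qquad
A^j_2=H^2(C,\cG^{j-2}).$$
The projection $\rho:A^j\to H^0(C,\cG^j)\subset H^j(F,\cW)$ is the
restriction to $F$. By semisimplicity, multiplication by the class of a
point is an isomorphism $H^0(C,\cG^j)\to H^2(C,\cG^j)$. Thus
$\varphi\cdot y$ depends only on $w=\rho(y)$. We denote this product by
$\varphi\cdot w$, and $w\mapsto\varphi\cdot w$ is an isomorphism
$H^0(C,\cG^j)\to A_2^{j+2}$. The space $\End\cP^d$ of endomorphisms of
the local system $\cP^d$ is the primitive part of $H^0(C,\cG^d)$. Let
$\iota\in\End\cP^d$ be the identity.

The lifting in the next lemma is a particular case of the canonical
splittings of Deligne \cite{D3}. We include its construction because we
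need the positivity statement.

\begin{lem}\label{lift}
There is a unique class $e_d\in A^d$ such that $\rho(e_d)=\iota$ and
\begin{equation}\label{rel}
L^ke_d=\varphi\cdot L^{k-1}M_d\quad\text{for some } M_d\in\End\cP^d .
\end{equation}
The class $e_d$ is primitive and of type $(0,0)$. If $\cP^d\neq0$, then
$\tr M_d>0$.
\end{lem}

\proof By the hard Lefschetz theorem on the fibers, the map
$L^k:\cH^{d-1}\to\cH^{2n-d+1}$ is an isomorphism, $L^{k-1}$ is injective
on $\cH^d$, $L^k$ is injective on $\cH^{d-2}$, and
\begin{equation}\label{dec}
\cH^{2n-d}=L^{k-1}\cP^d\oplus L^k\cH^{d-2}.
\end{equation}

Take any $e\in A^d$ with $\rho(e)=\iota$. Since $L^k\iota=0$, the class
$L^ke$ lies in $A_1^{2n-d+2}$. Its image in $H^1(C,\cG^{2n-d+1})$ belongs
to $L^kH^1(C,\cG^{d-1})$. So, after changing $e$ by an element of
$A_1^d$, we have $L^ke=\varphi\cdot w$ with $w\in H^0(C,\cG^{2n-d})$. By
(\ref{dec}), $w=L^{k-1}M_d+L^kw'$ with $M_d\in\End\cP^d$ and
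$w'\in H^0(C,\cG^{d-2})$. The class $e_d=e-\varphi\cdot w'$ satisfies
(\ref{rel}).

Let $z\in A^d_1$ be the difference of two solutions. Then
$L^kz\in A_2^{2n-d+2}$, so that the image of $z$ in $H^1(C,\cG^{d-1})$ is
zero and $z=\varphi\cdot w'$. Now $L^kw'$ lies in
$L^{k-1}\End\cP^d$, and (\ref{dec}) gives $w'=0$. This proves the
uniqueness of $e_d$, and hence that of $M_d$.

The map $\rho$ is a morphism of Hodge structures, $\iota$ is of type
$(0,0)$, and $\varphi\cdot L^{k-1}\End\cP^d$ is a Hodge substructure of
$A^{2n-d+2}$. Therefore the $(0,0)$-component of $e_d$ is again a
solution, and by uniqueness $e_d$ is of type $(0,0)$. Then so is $M_d$.
Furthermore, $L^{k+1}e_d=\varphi\cdot L^kM_d=0$. Since $\dim X=n+1$, this
means that $e_d$ is primitive.

Assume that $\cP^d\neq0$, so that $e_d\neq 0$. By (\ref{HR}) and
(\ref{rel}),
$$0<\varepsilon\int_XL^k\langle e_d,e_d\rangle=
\varepsilon\int_FL^{n-d}\langle M_d,\iota\rangle .$$
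As $\varepsilon$ does not depend on the dimension, the right hand side is
the Hodge scalar product of $M_d$ and $\iota$ in the primitive part of
$H^d(F,\cW)$. This part is $P\otimes P^\vee$, where $P$ is the stalk of
$\cP^d$, and its Hodge metric is the Hilbert--Schmidt metric associated
with the Hodge metric of $P$. Thus the right hand side is equal to
$\tr M_d$. \qed

\proof[Proof of Proposition \ref{euler}] Put $\tau_d=\tr M_d$. If
$\cL=\mathbb C$, then $e_0=1$ and (\ref{rel}) reads
$L^{n+1}=\tau_0\,(L^n\cdot F)$. It remains to prove (\ref{alt}), which is
a fiberwise Lefschetz trace formula (cf.\ \cite{BG}).

For a pair $i=(d,j)$ with $0\leq j\leq n-d$, put $\cV_i=\cP^d$,
$|i|=d+2j$, and
$$e_i=L^je_d\in H^{|i|}(X,\cL\otimes f^*\cV_i^\vee).$$
The classes $e_i$ define a morphism
\begin{equation}\label{LH}
\bigoplus_i\cV_i[-|i|]\longrightarrow Rf_*\cL ,
\end{equation}
which is an isomorphism because on the cohomology sheaves it is the
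Lefschetz decomposition. Consequently, for any local system $\mathcal U$
on $C$, each class $x\in H^*(X,\cL\otimes f^*\mathcal U)$ has a unique
expansion
$$x=\sum_ie_i\cup f^*a_i(x),\qquad
a_i(x)\in H^*(C,\cV_i\otimes\mathcal U),$$
in which $\cV_i^\vee$ is contracted with $\cV_i$.

Let $p_1,p_2:X\times_CX\to X$ be the projections, and let
$$u\in H^{2n}(X\times_CX,\ p_1^*\cL\otimes p_2^*\cL^\vee)$$
be the direct image of $\text{id}_{\cL}$ under the diagonal embedding. The
pull-back of (\ref{LH}) describes $Rp_{2*}p_1^*\cL$, so that
$$u=\sum_ip_1^*e_i\cup p_2^*u_i\quad\text{with}\quad
u_i\in H^{2n-|i|}(X,\cL^\vee\otimes f^*\cV_i).$$
We have $p_{1*}(u\cup p_2^*x)=x$ and $p_{1*}p_2^*=f^*f_*$. Hence
$a_i(x)=f_*(u_i\cup x)$.

The normal bundle of the diagonal is $T_{X/C}$, so the restriction of $u$
to the diagonal is $c_n\cdot\text{id}_{\cL}$. Contracting all the
coefficients, we get
$$r\,c_n=\sum_ie_i\cup u_i=\sum_i(-1)^{|i|}u_i\cup e_i ,$$
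and therefore
$$r\,(L\cdot c_n)=\sum_i(-1)^{|i|}\int_C\tr a_i(Le_i).$$
If $i=(d,j)$ with $j<n-d$, then $Le_i=e_{(d,j+1)}$ and $a_i(Le_i)=0$. If
$j=n-d$, then by (\ref{rel}) the coefficient $a_i(Le_i)$ is the product
of $M_d$ with the class of a point of $C$. Since
$|i|\equiv d \pmod 2$, this gives (\ref{alt}). \qed \\

When the monodromy is trivial, the contribution of the holomorphic forms
can be estimated.

\begin{lem}\label{forms}
Let $\cL=\mathbb C$, and assume that the local system $\cH^n$ is trivial.
Then
$$\tau_n\geq\frac{2p_g(F)}{n+1}\,\tau_0 .$$
\end{lem}

\proof By the theorem of the fixed part (\cite{D2}, Section 4.1), $\cP^n$
is a constant variation. Denote by $P$ its stalk and by $h$ the Hodge
metric of $P$. The class $e_n$ is then a morphism of Hodge structures
$P\to H^n(X,\mathbb C)$, $x\mapsto\widetilde x$, with values in primitive
classes, such that $\widetilde x|_F=x$ and
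$L\widetilde x=\varphi\cdot M_nx$. By (\ref{HR}), $h(M_nx,x)>0$ for each
$x\neq0$ of pure type.

Let $x\in H^{n,0}(F)\subset P$. Then $\widetilde x$ is a holomorphic
$n$-form on $X$. The closed form
$\theta=i^{n^2}\widetilde x\wedge\overline{\widetilde x}$ has non-negative
integral over every effective divisor, and
$$h(M_nx,x)=\int_XL\,\theta,\qquad h(x,x)=\int_X\varphi\,\theta .$$
If $t$ is rational and $0<t<\tau_0/(n+1)$, then
$L^{n+1}>(n+1)L^n\cdot t\varphi$. By Siu's criterion (\cite{La},
Theorem 2.2.15), a multiple of $L-t\varphi$ is effective. Hence
$h(M_nx,x)\geq\frac{\tau_0}{n+1}h(x,x)$. The same argument applies to
$x\in H^{0,n}(F)$. It remains to compute $\tr M_n$ in an orthonormal basis
consisting of classes of pure type. \qed

\section{Periods of complete families}

We keep the notation $f:X\to C$, $F$, $c_n$, $\cL$, and write
$K=K_{X/C}$. The {\it Griffiths line bundle} of the pair $(f,\cL)$ is
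$$\lambda(\cL)=\bigotimes_{p,q}(\det E^{p,q})^{\otimes p},\qquad
E^{p,q}=R^qf_*(\Omega^p_{X/C}\otimes\cL).$$
The same formula defines it over any base, and we abbreviate
$\lambda(\mathbb C)$ to $\lambda$. We say that the periods are {\it
constant} if the Hodge filtrations of all $\cH^j$ are flat. By the theorem
of the fixed part, this is so whenever the monodromy of
$\bigoplus\cH^j$ is finite. If the periods are constant, then the bundles
$E^{p,q}$ are flat and have degree zero.

The following formula is the relative Libgober--Wood identity (see
\cite{LW}, \cite{BCOV}). We recall its short proof.

\begin{lem}\label{RR}
We have $\ 12\sum_{p,q}(-1)^{p+q}\,p\,\deg E^{p,q}=r\,(K\cdot c_n)$.
\end{lem}

\proof Let $x_1,\dots,x_n$ be the Chern roots of $T=T_{X/C}$.
Differentiating $\prod_j(1-ye^{-x_j})$ at $y=1$ and multiplying by the
Todd class, we obtain
$$\operatorname{td}(T)\sum_p(-1)^pp\operatorname{ch}(\Omega^p_{X/C})=
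-\sum_j\frac{x_j}{e^{x_j}-1}\prod_{l\neq j}x_l .$$
The component of degree $n+1$ of the right hand side is
$-\frac1{12}c_1(T)c_n=\frac1{12}K\cdot c_n$. Since
$\operatorname{ch}(\cL)=r$, the lemma follows from the
Grothendieck--Riemann--Roch formula. \qed \\

From now on the fibers of $f$ are minimal. We denote by $\kappa$ their
Kodaira dimension and by $H$ an ample divisor on $X$. The next lemma
collects the known positivity properties of $K$.

\begin{lem}\label{pos}
The class $K$ is nef. If $f$ is not isotrivial, then
$K^{\kappa+1}\cdot H^{n-\kappa}>0$. If, moreover, all the fibers have ample
canonical bundle, then $K$ is ample.
\end{lem}

\proof By Theorem 6.22 in \cite{Vi}, the sheaves $f_*\omega_{X/C}^m$ are
nef vector bundles compatible with base change. By the same theorem, if
one of them has positive degree, then all the non-zero ones with $m>1$
are ample. For sufficiently divisible $m$ the map
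$f^*f_*\omega^m_{X/C}\to\omega^m_{X/C}$ is surjective. Therefore $K$ is
nef.

Let us check that $f$ is isotrivial if its birational variation $\Var(f)$
is zero. In this case all but finitely many polarized fibers $(F_t,H_t)$
are birational to one fiber $F$. The canonical classes being nef, the
birational maps are isomorphisms in codimension one. Let $D_t$ be the
transform of $H_t$ on $F$. If $D_s$ and $D_t$ are algebraically
equivalent, then the transform of $H_s$ on $F_t$ is algebraically
equivalent to $H_t$, and hence ample. So $F_t\dashrightarrow F_s$ is an
isomorphism respecting the numerical classes of the polarizations. Since
the N\'eron--Severi group of $F$ is countable, the image of $C$ in $P_h$ is
countable, that is, it is a point.

Thus $\Var(f)=1$ for a non-isotrivial $f$. By Kawamata's theorem
(\cite{Ka}, Theorem 1.1), $\deg f_*\omega^m_{X/C}>0$ for some $m$, and the
Iitaka dimension of $K$ is at least $\kappa+1$. The numerical dimension of
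a nef divisor is not less than its Iitaka dimension, which gives the second
claim. Finally, if $K$ is relatively ample, then for large $m$ the bundle
$f_*\omega^m_{X/C}$ is ample, $X$ embeds in its projectivization, and $mK$
is the restriction of the tautological class. \qed

\begin{thm}\label{even}
Let $f:X\to C$ be a family of minimal manifolds over a smooth projective
curve, and assume that the odd Betti numbers of the fibers vanish. Then
\begin{equation}\label{slope}
12\deg\lambda\ \geq\ \frac{n+1}{\kappa+1}\cdot
\frac{K^{\kappa+1}\cdot H^{n-\kappa}}{K^\kappa\cdot H^{n-\kappa}\cdot F}\, .
\end{equation}
In particular, if $f$ is not isotrivial, then $\deg\lambda>0$, the periods
are not constant, and the monodromy on $H^*(F,\mathbb Q)$ is infinite.
\end{thm}

\proof Since $E^{p,q}=0$ for odd $p+q$, Lemma \ref{RR} gives
$12\deg\lambda=K\cdot c_n$. By Lemma \ref{pos}, the class $L=K+sH$ is ample
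for every rational $s>0$. Formula (\ref{alt}) with $\cL=\mathbb C$ has no
negative terms, and hence
$$(K+sH)\cdot c_n\ \geq\ \frac{(K+sH)^{n+1}}{(K+sH)^n\cdot F}\, .$$
All the products $K^j\cdot H^{n+1-j}$ are non-negative, so that
$$(K+sH)^{n+1}\geq\binom{n+1}{\kappa+1}s^{n-\kappa}\,
K^{\kappa+1}\cdot H^{n-\kappa}.$$
As $K_F$ is semi-ample, the product $K^j\cdot H^{n-j}\cdot F$ is positive
for $j\leq\kappa$ and zero for $j>\kappa$. Therefore
$$(K+sH)^n\cdot F=\binom n\kappa s^{n-\kappa}\,
K^\kappa\cdot H^{n-\kappa}\cdot F+O(s^{n-\kappa+1}).$$
Letting $s$ tend to $0$, we get (\ref{slope}). If $f$ is not isotrivial,
the right hand side of (\ref{slope}) is positive by Lemma \ref{pos}. \qed

\begin{cor}\label{ample}
Let $Z$ be a projective variety carrying a family of minimal manifolds
without odd cohomology, and let $Z\to P_h$ be quasi-finite. Then the period
map of $Z$ is finite and $\lambda$ is ample on $Z$.
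\end{cor}

\proof The fibers of the period map are closed analytic, hence algebraic,
subsets of $Z$. By Theorem \ref{even}, they contain no curves. So the
period map is finite, and its local liftings are immersions at a generic
point of each irreducible subvariety $Y\subset Z$. By Griffiths \cite{Gr},
the curvature form of the Hodge metric on $\lambda$ is semi-positive, and it
is positive wherever these liftings are immersions. Hence
$\lambda^{\dim Y}\cdot Y>0$, and the Nakai--Moishezon criterion applies.
\qed

\begin{cor}\label{tate}
A complete family of minimal manifolds with $h^{p,q}=0$ for all $p\neq q$ is
isotrivial. \qed
\end{cor}

We turn to two situations in which odd cohomology is allowed. Let us say
that a local system $\cL$ on $F$ is {\it of pure parity} if $H^*(F,\cL)$ is
non-zero and is concentrated either in even degrees or in odd degrees.

\begin{thm}\label{twisted}
Let $f:X\to C$ be a non-isotrivial family of manifolds with ample canonical
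bundle over a smooth projective curve. Let $\cL$ be a local system on $X$
with finite monodromy whose restriction to $F$ is of pure parity. Then
$\deg\lambda(\cL)>0$. In particular, the monodromy on $H^*(F,\cL)$ is
infinite.
\end{thm}

\proof By Lemma \ref{pos}, we may take $L=K$ in Proposition \ref{euler}.
Together with Lemma \ref{RR}, this gives
$$12\sum_{p,q}(-1)^{p+q}\,p\,\deg E^{p,q}=\sum_d(-1)^d\tau_d .$$
The signs $(-1)^{p+q}$ and $(-1)^d$ are the same for all non-zero $E^{p,q}$
and $\cP^d$, and at least one $\cP^d$ is non-zero. Hence
$12\deg\lambda(\cL)=\sum_d\tau_d>0$. \qed

\begin{thm}\label{odd}
Let $f:X\to C$ be a non-isotrivial family of minimal manifolds of odd
dimension $n$ over a smooth projective curve. Assume that $b_{2j}(F)=1$ for
$0\leq j\leq n$ and that $p_g(F)>(n+1)/2$. Then the monodromy on
$H^*(F,\mathbb Q)$ is infinite.
\end{thm}

\proof Suppose that the monodromy is finite. After an unramified base change
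we may assume that it is trivial. Then $K\cdot c_n=0$ by Lemma \ref{RR}.

On the other hand, the fibers have $b_2=1$ and $p_g\geq2$, so their
canonical bundles are ample, and $K$ is ample by Lemma \ref{pos}. Apply
Proposition \ref{euler} with $L=K$ and $\cL=\mathbb C$. Since $\cP^d=0$ for
even $d>0$, Lemma \ref{forms} yields
$$K\cdot c_n\leq\tau_0-\tau_n\leq
\Bigl(1-\frac{2p_g(F)}{n+1}\Bigr)\tau_0<0,$$
which is a contradiction. \qed

\begin{rem}\label{sharp}
{\rm The last assertion of Theorem \ref{even} fails if we drop completeness,
minimality, or the assumption on the Betti numbers. For completeness, take an
affine curve in the moduli of Godeaux surfaces. For minimality, blow up a
point running over a complete curve on a fixed Godeaux surface.

For the Betti numbers, let $B$ be a curve of genus $3$ with a free involution
$\sigma$. By Atiyah's construction \cite{At}, there are an unramified
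covering $\pi:C\to B$ and a double covering $S\to C\times B$ branched along
the graphs of $\pi$ and $\sigma\circ\pi$. Let $E$ be an elliptic curve, and
let $\mathbb Z/2\mathbb Z$ act on $S$ by the deck transformation and on $E$
by a translation, with quotient $E'$. Then
$X=(S\times E)/(\mathbb Z/2\mathbb Z)\to C$ is a complete family of minimal
properly elliptic surfaces. The natural map $F_t\to B\times E'$ induces an
isomorphism on rational cohomology, so the periods are constant. But the
family is not isotrivial, since the double fibers of $F_t\to B$ lie over the
moving points $\pi(t)$ and $\sigma(\pi(t))$.}
\end{rem}

\section{Fundamental groups of complete subvarieties of moduli}

Recall that the monodromy group on the rational cohomology of a family over
a smooth curve is either finite or contains a non-abelian free group. Indeed,
the identity component of its Zariski closure is semisimple (\cite{D2},
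4.2.9). So an infinite monodromy group is not virtually solvable, and the
Tits alternative \cite{Ti} applies.

\begin{thm}\label{main}
Let $U$ be the base of a family of minimal manifolds such that $U\to P_h$ is
quasi-finite, and let $F$ be a fiber. Assume that one of the following
conditions holds:
\begin{itemize}
\item[(a)] the odd Betti numbers of $F$ vanish;
\item[(b)] all the fibers have ample canonical bundle, and $F$ carries a
local system of pure parity with finite monodromy;
\item[(c)] $n=\dim F$ is odd, $b_{2j}(F)=1$ for $0\leq j\leq n$, and
$p_g(F)>(n+1)/2$.
\end{itemize}
Let $Z\subset U$ be an irreducible subvariety containing a complete curve,
and let $\widetilde Z$ be its normalization. Then the image of
$\pi_1(\widetilde Z)\to\pi_1(U)$ contains a non-abelian free group. In
particular, this image has exponential growth.
\end{thm}

\proof Since $\widetilde Z\to Z$ is finite, there is a non-constant morphism
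$C\to\widetilde Z$ from a smooth projective curve. The induced family
$f:X\to C$ is not isotrivial. All the fibers over $U$ are diffeomorphic and
have the same $p_g$, so we may assume that $F$ is a fiber of $f$. Denote by
$\Gamma$ the image of $\pi_1(C)$ in $\pi_1(U)$. It suffices to find a
non-abelian free subgroup in some quotient of $\Gamma$, and for this purpose
we are free to replace $C$ by a finite covering.

In cases (a) and (c), the monodromy group of $f$ on $H^*(F,\mathbb Q)$ is a
quotient of $\Gamma$. It is infinite by Theorems \ref{even} and \ref{odd},
and hence it contains a non-abelian free group.

Consider case (b). Choose a characteristic subgroup $N\subset\pi_1(F)$ of
finite index which acts trivially in the given local system. Let $F'\to F$ be
the corresponding covering, with Galois group $G=\pi_1(F)/N$. Denote by
$\overline G$ the image of $G$ in $\text{GL}(H^*(F',\mathbb C))$ and by
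$\mathcal N$ the normalizer of $\overline G$. Each diffeomorphism of $F$
lifts to $F'$, uniquely up to $G$, and isotopies lift as well. Thus the
geometric monodromy of the family over $U$ defines a homomorphism
$$\mu:\pi_1(U)\to\mathcal N/\overline G .$$

After a finite base change, $f$ has a section, so that
$\pi_1(X)=\pi_1(F)\rtimes\pi_1(C)$. After a further unramified base change,
$\pi_1(C)$ acts trivially on $G$. Then $\pi_1(F)\to G$ extends to
$\pi_1(X)$. This provides a family $f':X'\to C$ with fiber $F'$, where $X'$
is an unramified $G$-covering of $X$. It also provides an extension $\cL$ of
the given local system to $X$, associated with a representation of $G$.

By Theorem \ref{twisted}, the monodromy of $\bigoplus R^jf_*\cL$ is infinite.
This local system is a direct summand of a sum of copies of
$\bigoplus R^jf'_*\mathbb C$. Therefore the monodromy group
$\Gamma'\subset\mathcal N$ of $f'$ is infinite, and so it contains a
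non-abelian free group. Since $\overline G$ is finite, this free group embeds
in $\mathcal N/\overline G$. It remains to note that the image of $\Gamma'$
in $\mathcal N/\overline G$ is $\mu(\Gamma)$. \qed

\begin{cor}\label{alb}
The conclusion of Theorem {\rm \ref{main}} holds for a family of manifolds
with ample canonical bundle and with quasi-finite classifying map, provided
that some fiber $F$ has non-zero Euler number and admits a finite, or more
generally a semismall, morphism $\alpha:F\to A$ to an abelian variety.
\end{cor}

\proof The complex $R\alpha_*\mathbb C[n]$ is perverse. By the generic
vanishing theorem of Kr\"amer and Weissauer \cite{KW},
$H^j(F,\alpha^*\mathbb C_\chi)=0$ for $j\neq n$ and for all characters $\chi$
of $\pi_1(A)$ outside a proper Zariski closed subset. The characters of
finite order are Zariski dense, so $\chi$ can be taken of finite order. The
Euler characteristic of $\alpha^*\mathbb C_\chi$ is that of $F$, whence
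$H^n(F,\alpha^*\mathbb C_\chi)\neq0$. Thus condition (b) holds. \qed

\begin{rem}
{\rm In low dimension, Theorem \ref{main} and Corollary \ref{alb} apply to
all regular minimal surfaces, including the elliptic ones with multiple
fibers, and to all canonically polarized surfaces of maximal Albanese
dimension. They also apply to the minimal threefolds with $b_2=1$ and
$p_g\geq3$, and to the minimal fourfolds with $b_1=b_3=0$.}
\end{rem}

\end{document}
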